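# A short proof of the Littlewood–Richardson formulas for unitary Cherednik modules

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fishel, Griffeth and Manosalva expressed the graded characters of diagonalizable simple modules over the cyclotomic rational Cherednik algebra, and the Ext groups of the unitary ones, in terms of Littlewood–Richardson numbers. We prove their theorem directly from the defining relations. The proof uses no Jack polynomials and no classification of affine Hecke algebra modules. An appendix gives a short proof of their second theorem, on maps between standard modules.

## 1. The theorem

### Notation

Let $W=G(\ell,1,n)$ act on $V=\mathbb C^n$, with basis $y_i$ and dual basis $x_i$. It is generated by the transpositions $s_{ij}$ and the diagonal matrices $\zeta_i$ with $\zeta=e^{2\pi\sqrt{-1}/\ell}$ in place $i$. Put $s_i=s_{i,i+1}$. The Cherednik algebra $H$ is generated by $\mathbb C[x]\rtimes W$ and $\mathbb C[y]\rtimes W$, subject to
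$$[y,x]=\langle x,y\rangle-\sum_r c_r\langle\alpha_r,y\rangle\langle x,\alpha_r^\vee\rangle\, r .\tag{1}$$
Here $r$ runs over the reflections, and $x-r(x)=\langle x,\alpha_r^\vee\rangle\alpha_r$. We have $c_r=c_0$ for conjugates of transpositions. The element $\delta_i=\sum_{p=1}^{\ell-1}c_{\zeta_i^p}\zeta_i^p$ acts by $d_j$ where $\zeta_i$ acts by $\zeta^j$.

As in [FGM], $c_0$ and the $d_j$ are real. We take $c_0\ne0$, because the definitions in [FGM] divide by $c_0$. The case $c_0=0$ is treated at the end of §5.

For an $\ell$-partition $\lambda$ of $n$, let $S^\lambda$ be the irreducible $W$-module and $\Delta(\lambda)=\mathbb C[x]\otimes S^\lambda$ the standard module. Its simple quotient is $L=L(\lambda)=\bigoplus_{m\ge0}L^m$, with $L^0=S^\lambda$.

A *box* is a point $b=(x,y,j)\in\mathbb R\times\mathbb Z\times\mathbb Z/\ell$. It has content $\mathrm{ct}(b)=x-y$ and colour $\beta(b)=j$. Write $b\le b'$ if $b'-b\in\mathbb Z_{\ge0}^2\times\{0\}$. A *skew shape* is a finite set of boxes that is convex for this order.

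The connected components of a skew shape $D$ can be translated to form the components of a difference $\alpha\setminus\alpha'$ of $\ell$-partitions. The Littlewood–Richardson number $c^D_\mu=c^\alpha_{\alpha'\mu}$ does not depend on how this is done.

A *letter* is a pair $p=(\mathrm{ct}(p),\beta(p))\in\mathbb R\times\mathbb Z/\ell$, and a *word* is a sequence of $n$ letters.

- A box $b$ has the letter $[b]=(\mathrm{ct}(b),\beta(b))$. A standard tableau $T$ has the word $([T^{-1}(1)],\dots,[T^{-1}(n)])$, which determines $T$ among standard tableaux of its shape.
- The *neighbours* of $p$ are $p\pm1=(\mathrm{ct}(p)\pm1,\beta(p))$. We write $p\sim p'$ for neighbours.
- The *charged content* is $\mathrm{ct}_c(p)=d_{\beta(p)}+\ell c_0\,\mathrm{ct}(p)$, and $\mathrm{ct}_c(\lambda)=\sum_{b\in\lambda}\mathrm{ct}_c[b]$.
- Let $\tau$ be the permutation of the letters that lowers both $\mathrm{ct}_c$ and $\beta$ by $1$. It preserves $\sim$.

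Encode a bijection $P:\lambda\to\{1,\dots,n\}$ and a function $Q:\lambda\to\mathbb Z$ by the single function $F=n+1-P+nQ$. Let $\Gamma$ be the set of such $F$ satisfying, for all $b,b'\in\lambda$ and all integers $k>0$:

- **(G1)** $F(b)>0$, and $F(b)<F(b')$ if $b<b'$;
- **(G2)** $F(b)\le kn$ if $\tau^k[b]$ has content $0$;
- **(G3)** $F(b)<F(b')+kn$ if $\tau^k[b]\sim[b']$.

These are conditions (a)–(d) of [FGM, §1.3]. Indeed, $F(b)\le kn$ means $Q(b)<k$. Likewise $F(b)<F(b')+kn$ means $Q(b)\le Q(b')+k$, with equality implying $P(b)>P(b')$.

Let $\mathrm{Tab}_c(\lambda)$ be the set of $Q$ occurring in $\Gamma$, and put $|Q|=\sum_b Q(b)$. Given $F$, number the boxes so that $F(b_i)=i+nq_i$, where $q_i=Q(b_i)$, and define
$$a(F)=(\tau^{q_1}[b_1],\dots,\tau^{q_n}[b_n]).$$
The skew shape $s_c(Q)$ of [FGM] is the shape of a standard tableau with word $a(F)$. We shall prove that it exists and that the numbers $c^{s_c(Q)}_\mu$ do not depend on any choices.

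**Theorem A** ([FGM, Theorem 1.1]).

1. *If $L$ is diagonalizable for the Dunkl–Opdam subalgebra $\mathfrak t$, then*
$$\sum_m[L^m]\,t^m=\sum_{Q\in\mathrm{Tab}_c(\lambda)}\ \sum_\mu c^{s_c(Q)}_\mu\,[S^\mu]\,t^{|Q|}.$$
2. *If $L$ is unitary, then*
$$\dim\mathrm{Ext}^i_{\mathcal O}(\Delta(\mu),L)=\sum c^{s_c(Q)}_\nu\,c^\nu_{\eta\chi}\,c^\mu_{\eta\chi^t}.$$
*The sum is over $Q\in\mathrm{Tab}_c(\lambda)$ with $|Q|=\mathrm{ct}_c(\lambda)-\mathrm{ct}_c(\mu)-i$ and over $\ell$-partitions $\nu,\eta,\chi$ of $n,n-i,i$. Here $(\chi^t)^j$ is the transpose of $\chi^{j+1}$.*

### Previous work, and what is new

The only proof I know for general $\ell$ is that of [FGM]. It rests on four results:

1. Griffeth's basis theorem for $L$ [G2, Theorem 1.1], which uses the Specht-valued Jack polynomials of [G1] and a second presentation of $H$.
2. A connectivity lemma [G1, Lemma 7.4], used to split $L$ into irreducible modules over a degenerate affine Hecke algebra.
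3. The classification of the irreducible diagonalizable modules of that algebra, sketched in [FGM] and written out by Manosalva [M].
4. The Hodge theorem for Dirac cohomology [Ci, HW, G3].

For $\ell=1$, and in some other cases, the Ext groups can also be obtained from the BGG resolutions of [BNS].

What is new here is the proof, which assumes none of these four results. Its main observation is that **$L$ has no nonzero isotropic weight vector**, because such vectors would span a proper submodule (Lemma 2). Every intertwiner is therefore zero or invertible, and the weights of $L$ can be read off.

The $W$-character then follows from the weights by a trace formula, so no Hecke algebra module has to be proved irreducible or identified. For part 2 we include the known computation of the Koszul Laplacian.

We use only the following standard background.

- **The contravariant form** [DO]. The module $L$ has a nondegenerate Hermitian form, positive definite on $L^0$, for which $x_i^*=y_i$ and $w^*=w^{-1}$. *Unitary* means that it is positive definite on $L$.
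- **Young's basis** (see [OV] and [G1, §3]). Put $\pi_{ij}=\sum_{p=0}^{\ell-1}\zeta_i^ps_{ij}\zeta_i^{-p}$ and $\phi_i=\sum_{j<i}\pi_{ij}$. Then $S^\lambda$ has a basis $v_T$ indexed by standard tableaux. On $v_T$, the element $\phi_i/\ell$ acts by $\mathrm{ct}(T^{-1}(i))$ and $\zeta_i$ acts by $\zeta^{\beta(T^{-1}(i))}$.
- **The Dunkl–Opdam subalgebra** [DO]. The elements $\zeta_i$ and $z_i=y_ix_i+c_0\phi_i$ commute. They generate $\mathfrak t$.
- **Category $\mathcal O$** [GGOR]. It has enough projectives, each filtered by standard modules. The graded conjugate-linear dual $M\mapsto M^\vee$ is a duality on it.

## 2. Intertwiners are zero or invertible

The operators in this section are the usual intertwiners of Cherednik and Knop–Sahi [KS]. Let $\delta_i'$ act by $d_{j-1}$ where $\zeta_i$ acts by $\zeta^j$. Relation (1) gives
$$[y_i,x_i]=1-\delta_i+\delta_i'-c_0\sum_{j\ne i}\pi_{ij},\qquad x_i[y_i,x_j]=c_0\pi_{ij}x_j\quad(i\ne j).\tag{2}$$
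Define
$$u_i=\tfrac1\ell\,(\phi_i-c_0^{-1}x_iy_i).$$
If $w_0\in S_n$ is the longest element, then (2) gives $w_0z_{n+1-i}w_0=1-\delta_i+\delta_i'-\ell c_0u_i$. So the $u_i$ and $\zeta_i$ generate $w_0\mathfrak tw_0$, and they are diagonalizable exactly when $\mathfrak t$ is.

The $u_i$ are self-adjoint. Directly from their definition,
$$u_{i+1}s_i=s_iu_i+e_i,\qquad u_is_i=s_iu_{i+1}-e_i,\qquad u_js_i=s_iu_j\quad(j\ne i,i+1),\tag{3}$$
where $e_i=\frac1\ell\sum_p\zeta_i^p\zeta_{i+1}^{-p}$ projects onto the subspace where $\zeta_i=\zeta_{i+1}$.

For a word $a$, let $M_a$ be the subspace of a module $M$ on which $u_i=\mathrm{ct}(a_i)$ and $\zeta_i=\zeta^{\beta(a_i)}$ for all $i$. Call $a$ a *weight* if $M_a\ne0$. When $a_i\ne a_{i+1}$, put
$$\kappa_i(a)=\begin{cases}1/(\mathrm{ct}(a_{i+1})-\mathrm{ct}(a_i))&\text{if }\beta(a_i)=\beta(a_{i+1}),\\0&\text{otherwise.}\end{cases}$$
Thus $\kappa_i(a)^2=1$ if and only if $a_i\sim a_{i+1}$.

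**Lemma 1.** *Let $M$ be a $W$-module with operators $u_i$ satisfying (3), such that the $u_i$ and $\zeta_i$ are simultaneously diagonalizable. If $a$ is a weight, then $a_i\ne a_{i+1}$. The operator $\sigma_i$, defined on $M_a$ as $s_i-\kappa_i(a)$, maps $M_a$ to $M_{s_ia}$, and $\sigma_i^2=1-\kappa_i(a)^2$ on $M_a$.*

*Proof.* Let $0\ne v\in M_a$. If $a_i$ and $a_{i+1}$ have different colours, then $e_iv=0$ and $s_iv\in M_{s_ia}$. Otherwise (3) gives
$$(u_{i+1}-\mathrm{ct}(a_i))s_iv=v,\qquad(u_i-\mathrm{ct}(a_{i+1}))s_iv=-v.$$
If $a_i=a_{i+1}$, these exhibit a Jordan block, which is impossible. If not, they show that $s_iv-\kappa_i(a)v\in M_{s_ia}$. Finally $\kappa_i(s_ia)=-\kappa_i(a)$, so $\sigma_i^2=(s_i+\kappa_i(a))(s_i-\kappa_i(a))$. ∎

Put $\omega=s_1\cdots s_{n-1}$, $\Phi=x_1\omega$ and $\Psi=\Phi^*=\omega^{-1}y_1$. Together with $W$, the elements $\Phi$ and $\Psi$ generate $H$. We have
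$$\Phi\Psi=x_1y_1=-\ell c_0u_1,\qquad\Psi\Phi=y_nx_n=1-\delta_n+\delta_n'-\ell c_0u_n.\tag{4}$$
So $\Psi\Phi$ acts on $L_a$ by $-\ell c_0\,\mathrm{ct}(\tau a_n)$. Define the *rotation* of a word by $\rho a=(\tau a_n,a_1,\dots,a_{n-1})$. Then
$$\Phi L_a\subseteq L_{\rho a},\qquad\Psi L_{\rho a}\subseteq L_a.$$
To check the first inclusion, note that the action of the $\zeta_i$ is immediate, and that of $u_1$ follows from $(\Phi\Psi)\Phi=\Phi(\Psi\Phi)$. For $i<n$, the second identity in (2) gives $u_{i+1}x_1=x_1(u_{i+1}-\pi_{1,i+1}/\ell)=x_1\omega u_i\omega^{-1}$, that is, $u_{i+1}\Phi=\Phi u_i$. Taking adjoints of these relations gives the second inclusion.

The central element $\Omega=\sum_rc_rr=\sum_i(\delta_i+c_0\phi_i)$ of $\mathbb CW$ acts on $S^\mu$ by $\mathrm{ct}_c(\mu)$. By (1), the element
$$\mathrm{eu}=\sum_ix_iy_i-\Omega=-\sum_i(\delta_i+\ell c_0u_i)$$
satisfies $[\mathrm{eu},x]=x$, so it acts on $L^m$ by $m-\mathrm{ct}_c(\lambda)$. Hence each $L_a$ lies in a single degree, and
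$$L_{a(F)}\subseteq L^{|Q|}.\tag{5}$$

Until the end of §4, assume that $L$ is diagonalizable. The sum of the $L_a$ is a submodule containing $L^0$, so $L=\bigoplus_aL_a$. This sum is orthogonal.

**Lemma 2.** *If $v\in L_a$ and $(v,v)=0$, then $v=0$.*

*Proof.* For any $v\in L_a$, the orthogonal decomposition $s_iv=\kappa_i(a)v+\sigma_iv$ and (4) give
$$\begin{aligned}(\sigma_iv,\sigma_iv)&=(1-\kappa_i(a)^2)\,(v,v),\\(\Phi v,\Phi v)&=-\ell c_0\,\mathrm{ct}(\tau a_n)\,(v,v),\\(\Psi v,\Psi v)&=-\ell c_0\,\mathrm{ct}(a_1)\,(v,v).\end{aligned}\tag{6}$$
So the span of all isotropic weight vectors is a graded submodule. Its degree zero part vanishes, because the form is definite on $L^0$. Since $L$ is simple, this submodule is zero. ∎

Call a swap $a\leftrightarrow s_ia$ *allowed* if $a_i\not\sim a_{i+1}$. Call a rotation $a\leftrightarrow\rho a$ *allowed* if the first letter of $\rho a$ has nonzero content. Lemma 1 and (4) give the first half of the next statement, and Lemma 2 and (6) give the second.

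**Corollary 3.** *The maps $\sigma_i,\Phi,\Psi$ between weight spaces of $L$ are isomorphisms along allowed moves, and zero along all other moves.*

## 3. The weights of $L$

Let $s_iF$ be obtained from $F$ by exchanging $b_i$ and $b_{i+1}$ in the numbering, keeping $Q$ fixed. Then $a(s_iF)=s_ia(F)$ and $a(F\pm1)=\rho^{\pm1}a(F)$. This encoding is modelled on the periodic tableaux of [SV].

**Lemma 4.** *Let $F\in\Gamma$. Each of $s_iF$, $F+1$ and $F-1$ lies in $\Gamma$ if and only if the corresponding move of $a=a(F)$ is allowed. Moreover, a sequence of such moves takes $F$ to a standard tableau, that is, to an element with $Q=0$.*

*Proof.* Put $k=q_i-q_{i+1}$. The only defining inequality that the swap can destroy is $F(b_i)<F(b_{i+1})+kn$.

- If $k>0$, this inequality is required exactly when $a_i\sim a_{i+1}$, by (G3).
- If $k=0$, it is required exactly when the two boxes are comparable. Comparable boxes with consecutive entries are adjacent, and boxes on neighbouring diagonals are comparable. So the condition is again $a_i\sim a_{i+1}$.
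- If $k<0$, it is never required. Also $a_i\not\sim a_{i+1}$, since otherwise $F$ would violate (G3) for $(b_{i+1},b_i,-k)$.

Adding $1$ can destroy only (G2). It does so exactly when $\tau^{q_n+1}[b_n]=\tau a_n$ has content $0$.

Subtracting $1$ can destroy only positivity, and does so exactly when $q_1=0$. If $q_1=0$, then $b_1$ is a minimal box, so $\mathrm{ct}(a_1)=0$. If $q_1>0$, then $\mathrm{ct}(a_1)\ne0$ by (G2).

Finally, suppose $Q\ne0$. Swaps with $k<0$ sort $(q_1,\dots,q_n)$ into weakly decreasing order. Then $q_1>0$, and subtracting $1$ lowers $|Q|$. Now use induction on $|Q|$. ∎

**Proposition 5.** *We have $L=\bigoplus_{F\in\Gamma}L_{a(F)}$, and every summand is one-dimensional.*

*Proof.* If $F$ is a standard tableau, then $L_{a(F)}=\mathbb Cv_F$ by (5). By Lemma 4 and Corollary 3, every $L_{a(F)}$ is therefore a line, and the sum of these lines is a nonzero submodule. So the sum is $L$.

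It remains to show that the words $a(F)$ are distinct. Suppose $a(F)=a(F')$, and choose moves taking $F$ to a standard tableau $T$. By Lemma 4, the same moves take $F'$ to an element of $\Gamma$ with the word of $T$. This element has $Q=0$ by (5), so it equals $T$. Moves are invertible, so $F=F'$. ∎

The next lemma is classical in substance [OV, R]. It shows that $s_c(Q)$ exists.

**Lemma 6.** *Every weight of $L$ is the word of a standard tableau on a skew shape.*

*Proof.* We first show that *between two occurrences of a letter $p$ in a weight, both $p+1$ and $p-1$ occur.* Take a counterexample with the two occurrences as close as possible. Then no $p$ lies between them. One neighbour is absent between them. The other, $p'$, occurs there at most once, since by minimality two copies would enclose a $p$.

Allowed swaps now produce a weight containing $p,p$ or $p,p',p$ consecutively. The first contradicts Lemma 1. In the second case Corollary 3 gives $s_iv=\pm v$ and $s_{i+1}v=\mp v$ for a weight vector $v\neq 0$. This contradicts $s_is_{i+1}s_i=s_{i+1}s_is_{i+1}$.

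Now fix a weight, and split its set of letters into maximal strings $p_0,p_0+1,\dots,p_0+m$. By what we just proved, the occurrences of neighbouring letters alternate, and each end letter of a string occurs only once.

For each string, write the positions of each letter in consecutive boxes going down its diagonal. Put the first box of $p+1$ just to the right of the first box of $p$ if $p$ occurs first, and just above it otherwise. By alternation, these two diagonals form a zigzag of right and down steps along which the entries increase. In particular, the last box of $p+1$ is also just to the right of, or just above, the last box of $p$.

So the first boxes and the last boxes form two lattice paths with right and up steps and common endpoints. The region between them is a connected skew shape, and its filling increases along rows and columns.

Strings with different colours, or with contents incongruent modulo $\mathbb Z$, give incomparable boxes. Other strings have contents at least $2$ apart, so their shapes can be slid diagonally until each lies strictly northeast of the previous one. ∎

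## 4. Proof of Theorem A(1)

Fix $Q\in\mathrm{Tab}_c(\lambda)$. Let $L_Q$ be the sum of the lines $L_{a(F)}$ over all $F\in\Gamma$ with this $Q$. It is $W$-stable by Corollary 3 and Lemma 4, and it lies in degree $|Q|$. Let $D$ be any choice of $s_c(Q)$. By Proposition 5, it suffices to prove
$$[L_Q]=\sum_\mu c^D_\mu\,[S^\mu].\tag{7}$$

**Weights.** For fixed $Q$, the conditions defining $\Gamma$ say only that certain boxes precede certain others in the numbering. So these $F$ are the linear extensions of a poset, as are the standard tableaux on $D$.

The linear extensions of a finite poset are connected by swaps of consecutive elements. For both posets the available swaps are exactly the allowed ones: use Lemma 4 for the first, and the case $k=0$ of its proof for the second. The two sets of words have a common member, so they coincide. Thus *the weights of $L_Q$ are the words of the standard tableaux on $D$, each occurring once.*

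**Traces.** Every element of $W$ is conjugate to some $g=z\,s_{i_1}\cdots s_{i_k}$ with $z$ diagonal and $i_1<\dots<i_k$. Let $M=\bigoplus_a M_a$ be a finite-dimensional module as in Lemma 1, and let $z(a)$ be the scalar by which $z$ acts on $M_a$. Then
$$\mathrm{tr}(g,M)=\sum_{\text{weights }a}\dim M_a\cdot z(a)\,\kappa_{i_1}(a)\cdots\kappa_{i_k}(a).\tag{8}$$
For Young's seminormal form, this formula is the starting point of Greene [Gre].

To prove (8), expand each $s_i$ as $\kappa_i+\sigma_i$. A term containing some $\sigma_i$ maps $M_a$ to $M_{wa}$, where $w$ is a product of distinct simple transpositions including $s_i$. Then $i$ and $i+1$ lie in one cycle of $w$. Since $a_i\ne a_{i+1}$, we have $wa\ne a$, so the term contributes nothing to the trace.

**Comparison.** Let $D_1,\dots,D_r$ be the connected components of $D$. Write (8) for $L_Q$ as a sum over the standard tableaux on $D$, and add a variable $\theta_j$ to all contents in $D_j$. The result is a rational function $R(\theta)$, regular at $0$, with $R(0)=\mathrm{tr}(g,L_Q)$.

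Suppose that $\theta$ makes all contents integers and that $\theta_1\ll\dots\ll\theta_r$. After diagonal slides, the shifted components are the components of a difference $\alpha\setminus\alpha'$ of $\ell$-partitions. With $m=|\alpha'|$, consider
$$M=\mathrm{Hom}_{G(\ell,1,m)}(S^{\alpha'},S^\alpha),\qquad u_i=\phi_{m+i}/\ell,$$
with $W$ acting through the last $n$ coordinates. These operators satisfy (3). By Young's basis, the weights of $M$ are the words of the standard tableaux on $\alpha\setminus\alpha'$, each occurring once. So (8) and Frobenius reciprocity give
$$R(\theta)=\mathrm{tr}(g,M)=\sum_\mu c^D_\mu\,\mathrm{tr}(g,S^\mu).$$
Such $\theta$ are Zariski dense, so $R$ is constant. Setting $\theta=0$ proves (7). ∎

## 5. Proof of Theorem A(2)

The argument of this section is known [Ci, HW, G3, FGM], and we give it in full. Let $L$ be unitary. The $u_i$ and $\zeta_i$ are commuting normal operators on each finite-dimensional space $L^m$. So $L$ is diagonalizable and part 1 applies.

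Let $\varepsilon_j$ be exterior multiplication by $x_j$ on $\Lambda V^*$, and let $\iota_j$ be its adjoint, contraction with $y_j$. The Koszul complex $K_i=L\otimes\Lambda^iV^*$, with differential $\partial=\sum_j x_j\otimes\iota_j$, computes $\mathrm{Tor}^{\mathbb C[x]}_i(\mathbb C,L)$.

A projective resolution $P_\bullet\to L$ in $\mathcal O$ is free over $\mathbb C[x]$, so $P_\bullet/V^*P_\bullet$ computes the same $W$-modules. Its dual $P_\bullet^\vee$ is an injective resolution of $L^\vee\cong L$, and
$$\mathrm{Hom}_H(\Delta(\mu),P_\bullet^\vee)=\mathrm{Hom}_W\big(S^\mu,(P_\bullet/V^*P_\bullet)^\vee\big).$$
A finite-dimensional $W$-module is isomorphic to its conjugate dual. Hence $\dim\mathrm{Ext}^i_{\mathcal O}(\Delta(\mu),L)$ is the multiplicity $[H_i(K):S^\mu]$.

The complex $K$ is an orthogonal sum of finite-dimensional complexes with positive definite forms. Its homology is therefore the kernel of $\partial\partial^*+\partial^*\partial$, where $\partial^*=\sum_j y_j\otimes\varepsilon_j$. On $\Lambda V^*$, contraction with $\alpha_r^\vee$ followed by multiplication by $\alpha_r$ equals $1-r$. So (1) gives, on $K_i$,
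$$\begin{aligned}\partial\partial^*+\partial^*\partial&=\sum_jx_jy_j\otimes1+\sum_{j,k}[y_k,x_j]\otimes\varepsilon_k\iota_j\\&=\sum_jx_jy_j\otimes1+i-\sum_rc_r\,r\otimes(1-r)\\&=\mathrm{eu}\otimes1+i+\sum_rc_r\,r\otimes r.\end{aligned}$$
On the $S^\mu$-isotypic part of $L^m\otimes\Lambda^iV^*$, this is the scalar $m-\mathrm{ct}_c(\lambda)+i+\mathrm{ct}_c(\mu)$. Therefore
$$\dim\mathrm{Ext}^i_{\mathcal O}(\Delta(\mu),L)=[L^m\otimes\Lambda^iV^*:S^\mu],\qquad m=\mathrm{ct}_c(\lambda)-\mathrm{ct}_c(\mu)-i,$$
where $L^m=0$ unless $m\in\mathbb Z_{\ge0}$.

Finally, $\Lambda^iV^*$ is induced from the character $1\boxtimes\det^{-1}$ of $G(\ell,1,n-i)\times G(\ell,1,i)$, and $S^\chi\otimes\det^{-1}=S^{\chi^t}$. By Frobenius reciprocity,
$$[S^\nu\otimes\Lambda^iV^*:S^\mu]=\sum_{\eta,\chi}c^\nu_{\eta\chi}c^\mu_{\eta\chi^t}.$$
Substituting part 1 for $[L^m]$ completes the proof of Theorem A. ∎

**The case $c_0=0$.** Here [FGM] does not define $s_c(Q)$. The theorem still holds if we drop (G3) and let $s_c(Q)$ be the disconnected union of the level sets $Q^{-1}(k)$, with colours lowered by $k$.

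Indeed, the vectors $x^q\otimes v_T$ are then orthogonal. Their norms are $(v_T,v_T)\prod_i\prod_{k=1}^{q_i}(k-d_{\beta_i}+d_{\beta_i-k})$, where $\beta_i=\beta(T^{-1}(i))$. So $L$ is the sum, over weakly increasing $q$, of the $W$-modules induced from the span of the non-null vectors $x^q\otimes v_T$. The branching rule gives part 1, and the deduction of part 2 is unchanged.

## Appendix. Maps between standard modules

This appendix proves [FGM, Theorem 1.2]. It is not needed for Theorem A. Let $\ell=1$ and $c_0=1/k$, so that letters are numbers and $\tau p=p-k$.

**Jack polynomials.** The statement concerns Jack polynomials, so we recall the triangularity that defines them [G1, Theorem 5.1], conjugated by $w_0$. The module $\Delta(\lambda)$ has a basis $x^q\otimes v_F$, independent of $c_0$. It is indexed by the $F$ satisfying (G1), with $q=(q_1,\dots,q_n)$, and
$$u_i(x^q\otimes v_F)=a(F)_i\,x^q\otimes v_F+\text{terms with lower exponent}.$$
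Exponents are compared first by dominance of their rearrangements into partitions. In each $S_n$-orbit the weakly increasing exponent is highest, and for that exponent $v_F$ is Young's vector for the tableau $b_i\mapsto i$. For generic $c_0$, the Jack polynomial $f_F$ is defined by requiring $w_0f_F$ to be the eigenvector with leading term $x^q\otimes v_F$.

**Covers.** For $\lambda$ with fewer than $k$ columns, let $h_j$ be the content of the first missing box of column $j$, for $1\le j<k$. The abacus of [FGM, §5.1] has its beads at the positions $k-2-h_j$, on distinct runners. In these terms, if $\gamma$ covers $\lambda$ in their poset $\mathcal P(n,k)$, then there are integers $t$, $0<l<k$ and $m>0$ such that:

> **(C)** The only $h_j$ in the intervals $[t-l-sk,\ t-sk]$, for $0\le s\le m$, are $t-l$ and $t-mk$. The partition $\gamma$ is obtained by replacing these two by $t$ and $t-mk-l$.

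So a vertical strip with contents $t,t-1,\dots,t-l+1$ moves to another column, where its contents are lower by $mk$. Put $\nu=\lambda\cap\gamma$.

For a standard tableau $T$ on $\gamma$, define $F_T$ on $\lambda$ by moving the strip back and adding $mn$ to its entries. This is the index called $\phi(\mathbf 0,T)$ in [FGM], and $a(F_T)$ is the word of $T$.

**Theorem B.** *If (C) holds, then $\mathrm{Hom}_H(\Delta(\gamma),\Delta(\lambda))$ is one-dimensional. For every $T$, the polynomial $f_{F_T}$ has no pole at $c_0=1/k$, and a nonzero homomorphism sends $f_T$ to a nonzero multiple of $f_{F_T}$.*

Step 1 below is the counting argument of [FGM, §6]. Step 3 replaces their analysis of the "near-image" and their equivariance calculations by Frobenius reciprocity.

*Proof.* **Step 1.** *Let $Q:\lambda\to\mathbb Z_{\ge0}$ be weakly increasing, and suppose the numbers $\mathrm{ct}(b)-kQ(b)$ form the multiset of contents of $\gamma$. Then $Q=m$ on $\lambda\setminus\nu$ and $Q=0$ on $\nu$.*

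Let $B$ be the set of boxes with $Q>0$ and content congruent to $t$ modulo $k$. Summing all contents gives $|Q|=ml$. Summing those congruent to $t$ gives $\sum_{b\in B}Q(b)=m$.

The largest content in $B$ occurs less often in $\gamma$ than in $\lambda$, so it is $t$. The least value of $\mathrm{ct}-kQ$ on $B$ occurs more often in $\gamma$, so it is $t-mk$. Thus each $b\in B$ has content $t-sk$ with $0\le s<m$.

Let $A$ be the top box of $\lambda\setminus\nu$. It heads a vertical strip of $l$ boxes in $\lambda$. By (C), every other $b\in B$ heads a vertical strip of $l+1$ boxes. These strips are disjoint because $l<k$. Hence
$$ml=|Q|\ge l\,Q(A)+(l+1)(m-Q(A)).$$
This forces $Q(A)=m$, and the claim follows.

**Step 2.** *If $F$ satisfies (G1) and $a(F)$ is the word of $T$, then $F=F_T$.*

Put $p=t-mk$. By Step 1, $F$ splits this word into a subword $p,p-1,\dots,p-l+1$ and the word of a standard tableau on $\nu$.

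In all standard tableaux on $\nu$, the letters $p$ and $p+1$ form the same subword $w$. In $T$ they form the alternating word $wp$. Deleting any $p$ but the last from $wp$ leaves a word ending in $p$, which is not $w$. So the first subword uses the last $p$.

For $0<s<l$, the letter $p-s$ occurs only once after the last $p-s+1$, namely in $\gamma\setminus\nu$. This determines the splitting, and hence $F$.

**Step 3.** Let $\mathcal A=\mathbb C[u]\otimes\mathbb CS_n\subset H$, acting on $S^\gamma$ with $u_i=\phi_i$. Since $\Delta(\lambda)$ is free over $\mathbb C[x]$, we have $y_iv=0$ if and only if $u_iv=\phi_iv$. (This criterion goes back to Dunkl.) Therefore
$$\mathrm{Hom}_H(\Delta(\gamma),\Delta(\lambda))=\mathrm{Hom}_{\mathcal A}(S^\gamma,\Delta(\lambda)).$$

By triangularity, $\Delta(\lambda)$ has an $\mathcal A$-stable filtration with one layer for each $S_n$-orbit of exponents. Symmetric polynomials in the $u_i$ are central in $\mathcal A$. By Step 1, their character on $S^\gamma$ occurs only in the layer $E$ belonging to $q=(0^{n-l},m^l)$. So we may replace $\Delta(\lambda)$ by $E$.

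Put $\mathcal A'=\mathbb C[u]\otimes\mathbb C[S_{n-l}\times S_l]$. Since $q$ is highest in its orbit, the projection $E\to N=x^q\otimes S^\lambda$ is $\mathcal A'$-linear, where $u_i$ acts on $N$ as $\phi_i-kq_i$. The resulting map $E\to\mathrm{Hom}_{\mathcal A'}(\mathcal A,N)$ is bijective, because $E$ is the direct sum of the $S_n$-translates of $N$. Hence
$$\mathrm{Hom}_{\mathcal A}(S^\gamma,E)=\mathrm{Hom}_{\mathcal A'}(S^\gamma,N).$$

By Step 1, the weights common to $S^\gamma$ and $N$ come from the tableaux in which $1,\dots,n-l$ fill $\nu$. In both modules these span a direct summand $S^\nu\boxtimes\mathrm{sgn}$, with the same action of the $u_i$. By Schur's lemma the Hom space is one-dimensional.

Finally, Step 2 shows that the generalized weight space of $\Delta(\lambda)$ for the word of $T$ is a line. So the corresponding spectral projection is regular in $c_0$ at $1/k$. Applied to the basis vector indexed by $F_T$, it gives $w_0f_{F_T}$, which therefore has no pole and spans this line. The image of $v_T=w_0f_T$ under a nonzero homomorphism spans the same line. ∎

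## References

- [BNS] C. Bowman, E. Norton, J. Simental, *On BGG resolutions of unitary modules for quiver Hecke and Cherednik algebras*, Selecta Math. 28 (2022).
- [Ci] D. Ciubotaru, *Dirac cohomology for symplectic reflection algebras*, Selecta Math. 22 (2016).
- [DO] C. Dunkl, E. Opdam, *Dunkl operators for complex reflection groups*, Proc. London Math. Soc. 86 (2003).
- [FGM] S. Fishel, S. Griffeth, E. Manosalva, *Unitary representations of the Cherednik algebra: $V^*$-homology*, arXiv:2008.04412.
- [GGOR] V. Ginzburg, N. Guay, E. Opdam, R. Rouquier, *On the category $\mathcal O$ for rational Cherednik algebras*, Invent. Math. 154 (2003).
- [Gre] C. Greene, *A rational-function identity related to the Murnaghan–Nakayama formula for the characters of $S_n$*, J. Algebraic Combin. 1 (1992).
- [G1] S. Griffeth, *Orthogonal functions generalizing Jack polynomials*, Trans. Amer. Math. Soc. 362 (2010); arXiv:0707.0251.
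- [G2] S. Griffeth, *Unitary representations of cyclotomic rational Cherednik algebras*, J. Algebra 512 (2018); arXiv:1106.5094.
- [G3] S. Griffeth, *Subspace arrangements and Cherednik algebras*, arXiv:1905.08713.
- [HW] J.-S. Huang, K. D. Wong, *A Casselman–Osborne theorem for rational Cherednik algebras*, Transform. Groups 23 (2018).
- [KS] F. Knop, S. Sahi, *A recursion and a combinatorial formula for Jack polynomials*, Invent. Math. 128 (1997).
- [M] E. Manosalva, *Classification of irreducible $\mathfrak u$-diagonalizable $H_{\ell,n}$-modules*, arXiv:2501.18446.
- [OV] A. Okounkov, A. Vershik, *A new approach to representation theory of symmetric groups*, Selecta Math. 2 (1996).
- [R] A. Ram, *Skew shape representations are irreducible*, arXiv:math/0401326.
- [SV] T. Suzuki, M. Vazirani, *Tableaux on periodic skew diagrams and irreducible representations of the double affine Hecke algebra of type A*, arXiv:math/0406617.
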